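\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\en}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ah}{a_{\mathrm{hom}}}
\DeclareMathOperator{\Exc}{Exc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A compactness proof of the parabolic Liouville theorem]{A compactness proof of the Liouville theorem for stationary and ergodic parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the first-order Liouville theorem of Bella, Chiarini and Fehrman for uniformly parabolic systems with stationary and ergodic coefficients. It needs no flux corrector, no two-scale expansion and no boundary regularity, and it also yields the almost sure large-scale $C^{1,\alpha}$-estimate.
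\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the large-scale behavior of solutions to the system
\begin{equation}\label{eq}
u_t=\nabla\cdot a\nabla u
\end{equation}
with random coefficients. The unknown $u$ depends on $z=(x,t)\in\R^{d+1}$ and takes values in $\R^m$. Its spatial gradient lies in the Euclidean space $\M:=\R^{m\times d}$, and the divergence acts row by row. A \emph{coefficient field} is a measurable map $a$ from $\R^{d+1}$ to the linear operators on $\M$ such that, for a fixed $\lambda\in(0,1]$,
\begin{equation}\label{elliptic}
|a\xi|\le|\xi|\quad\text{and}\quad\lambda|\xi|^2\le\xi\cdot a\xi\qquad\text{for every }\xi\in\M.
\end{equation}
No symmetry is assumed. A function $u$ is \emph{$a$-caloric} in an open set if $u$ and $\nabla u$ are locally square integrable there and \eqref{eq} holds in the sense of distributions.

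Let $(\Omega,\mathcal F,\en{\cdot})$ be a probability space of coefficient fields, and write $\tau_za:=a(\cdot+z)$. The ensemble is \emph{stationary} if every $\tau_z$ preserves $\en{\cdot}$. It is \emph{ergodic} if the only bounded random variables invariant under every $\tau_z$ are the almost surely constant ones. As usual, $(z,a)\mapsto\tau_za$ is taken to be measurable, so that a random variable $f$ has the stationary extension
\[
\bar f(z)=\bar f(z;a):=f(\tau_za),
\]
and $a=\bar A$ almost everywhere for a random variable $A$, the value of the field at the origin.

A \emph{corrector} is a family of random fields $\phi_\xi$, linear in $\xi\in\M$, with two properties. First, $\nabla\phi_\xi=\bar\Phi_\xi$ for some $\Phi_\xi\in L^2(\Omega;\M)$ with $\en{\Phi_\xi}=0$. Second, for $\en{\cdot}$-a.e.\ $a$, the function
\[
h_\xi(x,t):=\xi x+\phi_\xi(x,t)
\]
is $a$-caloric in $\R^{d+1}$. The corrector defines the homogenized coefficients through
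\[
\ah\xi:=\en{A(\xi+\Phi_\xi)}.
\]
Growth is measured on parabolic cylinders, with the notation
\[
\Cyl_R:=B_R\times(-R^2,0)\quad\text{and}\quad\norm{u}_R:=\Big(\fint_{\Cyl_R}|u|^2\Big)^{\frac12}.
\]

The following theorem is due to Bella, Chiarini and Fehrman \cite[Theorem~1]{BCF}, who state it with a limit in place of the lower limit. The aim here is to prove it more simply.

\begin{theorem}\label{liouville}
Let $\en{\cdot}$ be a stationary and ergodic ensemble of fields satisfying \eqref{elliptic}, and let $\phi$ be a corrector. Then the following holds for $\en{\cdot}$-a.e.\ $a$. If $u$ is $a$-caloric in $\R^d\times(-\infty,0)$ and, for some $\alpha\in(0,1)$,
\begin{equation}\label{growth}
\liminf_{R\to\infty}R^{-(1+\alpha)}\norm{u}_R=0,
\end{equation}
then there are $c\in\R^m$ and $\xi\in\M$ such that
\[
u(x,t)=c+\xi x+\phi_\xi(x,t)\quad\text{in }\R^d\times(-\infty,0).
\]
\end{theorem}

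Any corrector may be used in the theorem, in particular that of \cite{BCF}. To keep the paper self-contained, one is constructed below. The construction uses difference quotients, which are bounded operators on $L^2(\Omega)$, and so requires no Sobolev space over $\Omega$.

\begin{lemma}\label{existence}
Every stationary ensemble of fields satisfying \eqref{elliptic} has a corrector.
\end{lemma}

The remaining argument has a probabilistic part and a deterministic part. The first is a direct application of the ergodic theorem to the rescalings
\[
a^R(x,t):=a(Rx,R^2t)\quad\text{and}\quad h^R_\xi(x,t):=R^{-1}h_\xi(Rx,R^2t).
\]

\begin{proposition}\label{ergodic}
Under the assumptions of Theorem~\ref{liouville}, for $\en{\cdot}$-a.e.\ $a$ and every $\xi\in\M$, as $R\to\infty$,
\begin{equation}\label{weak}
\nabla h^R_\xi\rightharpoonup\xi\quad\text{and}\quad a^R\nabla h^R_\xi\rightharpoonup\ah\xi\quad\text{weakly in }L^2(\Cyl_1).
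\end{equation}
\end{proposition}

The second says that \eqref{weak} alone forces the decay of the excess
\[
\Exc(u;R):=\min_{c\in\R^m,\ \xi\in\M}\norm{u-c-h_\xi}_R.
\]

\begin{proposition}\label{decay}
Let $a$ be a coefficient field, and let $\xi\mapsto h_\xi$ be a linear family of $a$-caloric functions in $\R^{d+1}$ satisfying \eqref{weak} for some constant linear map $\ah$. For each $\alpha\in(0,1)$ there are $r_*<\infty$ and $C_1=C_1(\alpha,d,m,\lambda)$ such that, whenever $r_*\le r\le R$ and $u\in L^2(\Cyl_R)$ is $a$-caloric in $\Cyl_R$,
\[
\Exc(u;r)\le C_1\Big(\frac rR\Big)^{1+\alpha}\Exc(u;R).
\]
\end{proposition}

In \cite{BCF}, excess decay comes from an energy estimate for the error in a two-scale expansion. That estimate requires three further correctors $(\psi,\sigma,\zeta)$, sublinearity proofs for them and for $\phi$, a regularization of boundary data, and $H^2$-estimates up to the boundary for the homogenized equation. Here all of these are replaced by the next lemma, which states that the ellipticity relation between gradient and flux survives weak limits. A \emph{cylinder} is a product $B\times I$ of a ball and a bounded open interval.

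\begin{lemma}\label{compact}
Let $U$ be a cylinder, let $a_n$ be coefficient fields, and let $w_n$ be $a_n$-caloric in $U$, with $w_n$ and $\nabla w_n$ bounded in $L^2(U)$. Then, along a subsequence and in $L^2(U)$,
\[
w_n\to w,\qquad\nabla w_n\rightharpoonup\nabla w,\qquad a_n\nabla w_n\rightharpoonup F.
\]
The limits satisfy $w_t=\nabla\cdot F$ and, almost everywhere in $U$,
\begin{equation}\label{key}
\lambda|\nabla w|^2\le\nabla w\cdot F\quad\text{and}\quad|F|\le\lambda^{-1}|\nabla w|.
\end{equation}
\end{lemma}

Applied to the rescalings of $h_\xi$, the lemma gives both the sublinearity of $\phi$ and the ellipticity of $\ah$. Applied to their difference with any other sequence of solutions, it shows that the limit of that sequence is $\ah$-caloric. Such a limit is close to an affine function on a small cylinder, and Proposition~\ref{decay} follows.

The last lemma collects four classical facts. Their proofs are included for completeness.

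\begin{lemma}\label{classical}
Let $U$ be a cylinder, and let $b$ be a measurable field of linear maps on $\M$ with $\lambda|\xi|^2\le\xi\cdot b\xi$ and $|b\xi|\le\lambda^{-1}|\xi|$ for every $\xi\in\M$.
\begin{enumerate}
\item[(a)] If $w,\nabla w,F\in L^2(U)$ and $w_t=\nabla\cdot F$, then for every cylinder $V\subset U$,
\begin{equation}\label{poincare}
\Big\|w-\fint_Vw\Big\|_{L^2(U)}\le C(U,V)\big(\norm{\nabla w}_{L^2(U)}+\norm{F}_{L^2(U)}\big).
\end{equation}
\item[(b)] If $w,\nabla w,F\in L^2_{\mathrm{loc}}(U)$ and $w_t=\nabla\cdot F$, then for every $\eta\in C_c^\infty(U)$,
\begin{equation}\label{energy}
\int\eta\,\nabla w\cdot F=\int\Big(\frac12|w|^2\eta_t-w\cdot F\nabla\eta\Big).
\end{equation}
\item[(c)] If $w\in L^2(\Cyl_R)$ is $b$-caloric and $r<R$, then
\begin{equation}\label{cacc}
\norm{\nabla w}_r\le C(d,\lambda,r,R)\norm{w}_R.
\end{equation}
\item[(d)] If $b$ is constant and $v\in L^2(\Cyl_{1/2})$ is $b$-caloric, there are $c\in\R^m$ and $\xi\in\M$ such that, for $C_0=C_0(d,m,\lambda)$ and every $\theta\in(0,\frac14]$,
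\begin{equation}\label{taylor}
\norm{v-c-\xi x}_\theta\le C_0\theta^2\norm{v}_{1/2}.
\end{equation}
\end{enumerate}
\end{lemma}

After scaling, \eqref{cacc} on the small cylinder and \eqref{poincare} on the large one turn Proposition~\ref{decay} into the almost sure decay of the gradient excess proved in \cite{BCF}. One feature of that paper is not recovered: it gives an explicit condition on the extended corrector which determines $r_*$, whereas here $r_*$ is found by contradiction. Theorem~\ref{liouville} only needs $r_*$ to be finite.

The methods combined here are classical. Improvement of flatness by compactness was brought to periodic homogenization by Avellaneda and Lin \cite{AL87}, who also proved Liouville theorems in that setting \cite{AL89}. Geng and Shen \cite{GS} extended the method to periodic parabolic systems, and theirs is the earlier work closest in technique. Lemma~\ref{compact} is a parabolic form of the div-curl argument of Murat and Tartar \cite{MT}; for parabolic $G$-convergence, see Zhikov, Kozlov and Oleinik \cite{ZKO81}. The identification of a flux by comparison with all affine functions is a variant of the device of Minty \cite{Minty}. The massive term in the proof of Lemma~\ref{existence} follows Papanicolaou and Varadhan \cite{PV}, and difference operators on $L^2(\Omega)$ are standard for lattice models, as in K\"unnemann \cite{Kunnemann}.

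For random coefficients, the excess relative to corrected affine functions and the elliptic version of Theorem~\ref{liouville} are due to Gloria, Neukamm and Otto \cite{GNO}. Another elliptic proof, by harmonic approximation, is in Armstrong and Kuusi \cite{AK}. Qualitative homogenization of random parabolic operators goes back to \cite{ZKO82}, and Cardaliaguet, Dirr and Souganidis \cite{CDS} treat monotone nonlinear equations. Armstrong, Bordas and Mourrat \cite{ABM} obtain Liouville theorems of every order under a finite range of dependence. The recent work of Geng and Xu \cite{GX} includes an approximation lemma under ergodicity alone, which again rests on flux correctors and a two-scale expansion. The contribution of the present paper is to show that this machinery can be omitted from the proof of Theorem~\ref{liouville}.

Sections~2 to~7 prove the six statements above, in order. Apart from textbook facts, two results are quoted: the ergodic theorem in Section~4 and the Aubin--Lions lemma in Section~6.

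\section{The proof of Theorem~\ref{liouville}}

Fix a field $a$ for which \eqref{weak} holds, and let $u$ and $\alpha$ satisfy \eqref{growth}. In particular $u\in L^2(\Cyl_R)$ for every $R$. For each $r\ge r_*$, Proposition~\ref{decay} and the bound $\Exc(u;R)\le\norm{u}_R$ give
\[
\Exc(u;r)\le C_1r^{1+\alpha}\liminf_{R\to\infty}R^{-(1+\alpha)}\norm{u}_R=0.
\]
The sets $\{(c,\xi):u=c+h_\xi\text{ in }\Cyl_r\}$ are therefore nonempty affine subspaces of $\R^m\times\M$. They decrease with $r$, so they are eventually constant. Any pair $(c,\xi)$ in their intersection satisfies $u=c+h_\xi$ in $\R^d\times(-\infty,0)$. \qed

\section{The proof of Lemma~\ref{existence}}

It is enough to construct $\phi_\xi$ for $\xi$ in a basis of $\M$ and to extend linearly.

\subsection{The construction of the gradient}

Let $e_1,\dots,e_d$ be the spatial unit vectors of $\R^{d+1}$, and let $e_0$ be the temporal one. For $\epsilon\in(0,1)$, define
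\[
D_0f:=\frac{f-f\circ\tau_{-\epsilon e_0}}{\epsilon},\qquad D_jf:=\frac{f\circ\tau_{\epsilon e_j}-f}{\epsilon}\quad(1\le j\le d).
\]
By stationarity, these are commuting bounded operators on $L^2(\Omega;\R^m)$ with $\en{D_jf}=0$, and the Cauchy--Schwarz inequality gives $\en{f\cdot D_0f}\ge0$. Let $Df$ be the matrix with columns $D_1f,\dots,D_df$, and let $D^*$ be the adjoint of $D$. The operator $\epsilon+D_0+D^*AD$ is bounded and coercive on $L^2(\Omega;\R^m)$. The Lax--Milgram theorem therefore provides $f^\epsilon$ with
\begin{equation}\label{approx}
(\epsilon+D_0)f^\epsilon=-D^*Q^\epsilon,\qquad\text{where }\Phi^\epsilon:=Df^\epsilon\text{ and }Q^\epsilon:=A(\xi+\Phi^\epsilon).
\end{equation}
Pairing with $f^\epsilon$ gives $\en{\Phi^\epsilon\cdot Q^\epsilon}\le0$, and then $\en{|\Phi^\epsilon|^2}\le\lambda^{-2}|\xi|^2$ by \eqref{elliptic}. Along a sequence $\epsilon\to0$, it follows that
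\[
\Phi^\epsilon\rightharpoonup\Phi\quad\text{and}\quad Q^\epsilon\rightharpoonup Q:=A(\xi+\Phi)\quad\text{weakly in }L^2(\Omega;\M),
\]
with $\en{\Phi}=0$. For each compact $K\subset\R^{d+1}$, the map $f\mapsto\bar f$ is bounded from $L^2(\Omega)$ to $L^2(\Omega\times K)$, so the extensions converge weakly in the latter space.

Since the operators commute, the columns of $\Phi^\epsilon$ satisfy
\[
D_i\Phi^\epsilon_j=D_j\Phi^\epsilon_i\quad\text{and}\quad(\epsilon+D_0)\Phi^\epsilon_j=-D_jD^*Q^\epsilon\qquad(1\le i,j\le d).
\]
On stationary extensions, $D_0$, $D_j$ and $-D^*$ act as difference quotients for $\partial_t$, $\partial_j$ and the divergence. Test the extended identities with $g(a)\eta(z)$, where $g\in L^2(\Omega)$ and $\eta\in C_c^\infty(\R^{d+1})$, and move the difference quotients onto $\eta$. There they converge uniformly, with supports in a fixed compact set, so the limit $\epsilon\to0$ may be taken. Since $g$ is arbitrary and countably many $\eta$ suffice, for $\en{\cdot}$-a.e.\ $a$,
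\begin{equation}\label{closed}
\partial_i\bar\Phi_j=\partial_j\bar\Phi_i\quad\text{and}\quad\partial_t\bar\Phi_j=\partial_j(\nabla\cdot\bar Q)\quad\text{as distributions on }\R^{d+1}.
\end{equation}

\subsection{The construction of the potential}

Fix $a$ such that $\bar\Phi,\bar Q\in L^2_{\mathrm{loc}}(\R^{d+1})$ and \eqref{closed} holds. Let a subscript $\delta$ denote mollification in space and time. By \eqref{closed}, the smooth field $(\bar\Phi_\delta,\nabla\cdot\bar Q_\delta)$ is curl-free on $\R^{d+1}$. Hence there is a unique smooth $\varphi^\delta$ with
\[
\nabla\varphi^\delta=\bar\Phi_\delta,\qquad\partial_t\varphi^\delta=\nabla\cdot\bar Q_\delta,\qquad\int_{\Cyl_1}\varphi^\delta=0.
\]
Inequality \eqref{poincare}, applied to $\varphi^\delta-\varphi^{\delta'}$ with $V=\Cyl_1$ and $U$ arbitrarily large, shows that $\varphi^\delta$ is Cauchy in $L^2_{\mathrm{loc}}(\R^{d+1})$ as $\delta\to0$. Its limit $\phi_\xi$ satisfies $\nabla\phi_\xi=\bar\Phi$ and $\partial_t\phi_\xi=\nabla\cdot a(\xi+\nabla\phi_\xi)$, as required. \qed

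\section{The proof of Proposition~\ref{ergodic}}

The ergodic theorem is used in the following form \cite[Theorem~10.14]{Kallenberg}: if $K_1\subset K_2\subset\cdots$ are bounded convex subsets of $\R^{d+1}$ whose inner radii tend to infinity, and if $f\in L^1(\Omega)$, then $\fint_{K_n}\bar f\to\en{f}$ almost surely.

Let $K$ be a closed box with rational vertices, one of which is the origin. The boxes $K_R:=\{(Rx,R^2t):(x,t)\in K\}$ increase with $R$ and have volume $R^{d+2}|K|$. Thus, almost surely and for all such $K$,
\begin{equation}\label{boxes}
\fint_K\bar f(Rx,R^2t)\,\mathrm dx\,\mathrm dt\to\en{f}\quad\text{as }R\to\infty.
\end{equation}
The passage from integer to real $R$ follows by comparing the integrals of $\bar f^{\pm}$ over $K_R$ with those at the two neighboring integers.

Now let $f\in L^2(\Omega)$. The set $P:=[-1,1]^d\times[-1,0]$ contains $\Cyl_1$ and is a finite union of such boxes. So \eqref{boxes}, applied to $|f|^2$, bounds $\bar f(R\,\cdot,R^2\,\cdot)$ in $L^2(P)$ for $R\ge1$. The indicators of the boxes $K\subset P$ span a dense subspace of $L^2(P)$. Therefore \eqref{boxes} gives $\bar f(R\,\cdot,R^2\,\cdot)\rightharpoonup\en{f}$ weakly in $L^2(P)$. Taking for $f$ the entries of $\xi+\Phi_\xi$ and $A(\xi+\Phi_\xi)$, with $\xi$ in a basis, proves \eqref{weak}. \qed

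\section{The proof of Proposition~\ref{decay}}

The proof has four steps. Throughout, $U:=\Cyl_{1/2}$, and for a sequence $R_n\to\infty$,
\[
a_n:=a^{R_n}\quad\text{and}\quad h_{\xi,n}:=h_\xi^{R_n}-\fint_Uh_\xi^{R_n}.
\]

\medskip\noindent\textbf{Step 1.} For every $\xi\in\M$,
\begin{equation}\label{step1}
h_{\xi,n}\to\xi x\ \text{ in }L^2(U),\qquad\lambda|\xi|^2\le\xi\cdot\ah\xi,\qquad|\ah\xi|\le\lambda^{-1}|\xi|.
\end{equation}
Indeed, $h_{\xi,n}$ is $a_n$-caloric. Its gradient is bounded in $L^2(U)$ by \eqref{weak}, and then so is $h_{\xi,n}$ itself by \eqref{poincare}. Lemma~\ref{compact} thus applies to every subsequence. By \eqref{weak}, any limit $w$ has gradient $\xi$ and flux $F=\ah\xi$, so that $w_t=\nabla\cdot F=0$. Since $w$ has mean zero, $w=\xi x$. The two inequalities are \eqref{key}.

\medskip\noindent\textbf{Step 2.} If $u_n$ is $a_n$-caloric in $\Cyl_1$ and $\norm{u_n}_1=1$, then a subsequence converges in $L^2(U)$ to an $\ah$-caloric function $v$.

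By \eqref{cacc} and Lemma~\ref{compact}, along a subsequence $u_n\to v$, $\nabla u_n\rightharpoonup\nabla v$ and $a_n\nabla u_n\rightharpoonup F$ in $L^2(U)$, with $v_t=\nabla\cdot F$. The $a_n$-caloric functions $u_n-h_{\xi,n}$ then converge to $v-\xi x$, and their fluxes converge weakly to $F-\ah\xi$. So \eqref{key} yields
\[
|F-\ah\xi|\le\lambda^{-1}|\nabla v-\xi|\quad\text{almost everywhere in }U.
\]
At almost every $z\in U$ this holds for all rational $\xi$ simultaneously, and hence for all $\xi$ by continuity. The choice $\xi=\nabla v(z)$ gives $F(z)=\ah\nabla v(z)$.

\medskip\noindent\textbf{Step 3.} Since $\alpha<1$, one can fix $\theta=\theta(\alpha,d,m,\lambda)\in(0,\frac14]$ with
\[
2^{\frac{d+2}2}C_0\theta^2<\theta^{1+\alpha}.
\]
Then there is $r_*<\infty$ such that, for every $R\ge r_*$ and every $a$-caloric $u\in L^2(\Cyl_R)$,
\begin{equation}\label{onestep}
\Exc(u;\theta R)\le\theta^{1+\alpha}\norm{u}_R.
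\end{equation}

Suppose not. Then there are $R_n\to\infty$ and $a$-caloric functions $\tilde u_n$ in $\Cyl_{R_n}$ with $\norm{\tilde u_n}_{R_n}=1$ and $\Exc(\tilde u_n;\theta R_n)>\theta^{1+\alpha}$. The functions $u_n(x,t):=\tilde u_n(R_nx,R_n^2t)$ are $a_n$-caloric in $\Cyl_1$ with $\norm{u_n}_1=1$. Since $h_\xi$ is linear in $\xi$, they satisfy
\[
\norm{u_n-c-h_{\xi,n}}_\theta>\theta^{1+\alpha}\quad\text{for all }c\in\R^m\text{ and }\xi\in\M.
\]
Pass to the subsequence and limit $v$ of Step~2, and note that $\norm{v}_{1/2}\le2^{(d+2)/2}$. By \eqref{step1}, Lemma~\ref{classical}(d) applies to $v$ with $b=\ah$. For the pair $(c,\xi)$ that it provides,
\[
\theta^{1+\alpha}\le\lim_{n\to\infty}\norm{u_n-c-h_{\xi,n}}_\theta=\norm{v-c-\xi x}_\theta\le2^{\frac{d+2}2}C_0\theta^2,
\]
contrary to the choice of $\theta$.

\medskip\noindent\textbf{Step 4.} Subtracting $c+h_\xi$ from $u$ does not change the left side of \eqref{onestep}. Minimizing over $(c,\xi)$ therefore gives
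\[
\Exc(u;\theta R)\le\theta^{1+\alpha}\Exc(u;R)\quad\text{for }R\ge r_*.
\]
Given $r_*\le r\le R$, choose the integer $k\ge0$ with $\theta^{k+1}R<r\le\theta^kR$. Comparing the volumes of the cylinders and iterating $k$ times,
\[
\Exc(u;r)\le\theta^{-\frac{d+2}2}\Exc(u;\theta^kR)\le\theta^{-\frac{d+2}2}\theta^{k(1+\alpha)}\Exc(u;R)\le C_1\Big(\frac rR\Big)^{1+\alpha}\Exc(u;R),
\]
where $C_1:=\theta^{-\frac{d+2}2-1-\alpha}$. \qed

\section{The proof of Lemma~\ref{compact}}

Write $U=B\times I$ and $F_n:=a_n\nabla w_n$. The Aubin--Lions lemma \cite[Corollary~4]{Simon} states that a bounded sequence in $L^2(I;H^1(B))$ whose time derivatives are bounded in $L^2(I;H^{-1}(B))$ is relatively compact in $L^2(U)$. It applies to $w_n$, because $\partial_tw_n=\nabla\cdot F_n$ and $F_n$ is bounded in $L^2(U)$. Together with weak compactness, this gives the three convergences and the equation $w_t=\nabla\cdot F$.

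Let $0\le\eta\in C_c^\infty(U)$. Identity \eqref{energy} holds for $(w_n,F_n)$ and for $(w,F)$. Its right side passes to the limit, since $w_n$ converges strongly and $F_n$ weakly. Hence
\[
\int\eta\,\nabla w_n\cdot F_n\to\int\eta\,\nabla w\cdot F.
\]
By \eqref{elliptic}, $\lambda|F_n|^2\le\lambda|\nabla w_n|^2\le\nabla w_n\cdot F_n$. Weak lower semicontinuity then gives
\[
\lambda\int\eta|\nabla w|^2\le\int\eta\,\nabla w\cdot F\quad\text{and}\quad\lambda\int\eta|F|^2\le\int\eta\,\nabla w\cdot F.
\]
As $\eta$ is arbitrary, both inequalities hold pointwise almost everywhere, and \eqref{key} follows from $\nabla w\cdot F\le|\nabla w||F|$. \qed

\section{The proof of Lemma~\ref{classical}}

(a) Write $U=B\times I$, fix $\rho\in C_c^\infty(B)$ with $\int\rho=1$, and set $\mu(t):=\int_B\rho\,w(\cdot,t)$. The Poincar\'e inequality on $B$ gives $\norm{w-\mu}_{L^2(U)}\le C\norm{\nabla w}_{L^2(U)}$. Since $\mu'=-\int_BF\nabla\rho$, the Poincar\'e inequality on $I$ gives $\norm{\mu-c}_{L^2(U)}\le C\norm{F}_{L^2(U)}$ for $c:=\fint_I\mu$. Finally, $|c-\fint_Vw|\le|V|^{-1/2}\norm{w-c}_{L^2(U)}$.

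\medskip
(b) For smooth $w$ and $F$, multiply the equation by $\eta w$ and integrate by parts. In general, mollify $w$ and $F$ in space and time. This preserves the equation near the support of $\eta$, and both sides of \eqref{energy} converge.

\medskip
(c) Let $0\le\chi\le1$ be smooth, equal to one on $\Cyl_r$, and zero near the sides and bottom of $\Cyl_R$. Let $0\le\gamma(t)\le1$ be smooth, non-increasing, and zero near $t=0$. Take $\eta=\gamma\chi^2$ and $F=b\nabla w$ in \eqref{energy}. The term containing $\gamma'$ is non-positive, so
\[
\lambda\int\gamma\chi^2|\nabla w|^2\le\int|\chi_t||w|^2+\frac2\lambda\int\gamma\chi|\nabla\chi||w||\nabla w|.
\]
Young's inequality bounds the left side by $C\int_{\Cyl_R}|w|^2$, uniformly in $\gamma$. Now let $\gamma$ increase to one on $\{t<0\}$.

\medskip
(d) Since $b$ is constant, spatial difference quotients of $b$-caloric functions are $b$-caloric. Repeated use of (c) on shrinking cylinders therefore bounds each spatial derivative of $v$ in $L^2(\Cyl_{1/4})$ by a multiple of $\norm{v}_{1/2}$. The equation converts each time derivative into two spatial ones, so the same is true of all derivatives. By the Sobolev embedding theorem, $v$ is of class $C^2$ on the closure of $\Cyl_{1/4}$, with norm at most $C\norm{v}_{1/2}$. Taylor's formula gives
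\[
|v(x,t)-v(0,0)-\nabla v(0,0)x|\le C(|x|^2+|t|)\norm{v}_{1/2}\quad\text{in }\Cyl_{1/4},
\]
which implies \eqref{taylor}. \qed

\end{document}
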